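\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\height}{height}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Lefschetz bounds for monomial ideals]
{Lefschetz Bounds for Monomial Ideals and Generic Annihilator Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a polynomial ring in $n$ variables over a field of characteristic
$0$ and $\ell$ a general linear form. The strong Lefschetz conjecture for
complete intersections is equivalent to the following statement: if a graded
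ideal $I$ contains a regular sequence of degrees $d_1,\dots,d_n$, then the
Hilbert function of $S/(I,\ell^m)$ is at most that of
$S/(x_1^{d_1},\dots,x_n^{d_n},\ell^m)$. We prove this statement for all
monomial ideals $I$, with no condition on the regular sequence. It follows that
the linear strands of the generic initial ideal of $I$ beyond half the socle
degree of the complete intersection depend only on the Hilbert function of $I$.
We also prove the corresponding bound for general linear sections of ideals
with a quadratic Gr\"obner basis, and the conjecture itself for triangular
binomial complete intersections. The general conjecture is not settled.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the restrictions that a regular sequence in a graded ideal
places on the multiplication by a general linear form, and hence on the generic
initial ideal.

Throughout, $K$ is a field of characteristic $0$ and $S=K[x_1,\dots,x_n]$ is
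standard graded. For a graded ideal $I\subset S$ we write $\Gin(I)$ for its
generic initial ideal in the reverse lexicographic order. By the work of Conca,
Herzog and Hibi \cite{CHH} and its graded refinement by Murai and Singla
\cite{MS}, the graded Betti numbers of $\Gin(I)$ are explicit linear
combinations of the generic annihilator numbers of $S/I$. One would therefore
like to know these numbers. The first of them measure the failure of a general
linear form $\ell$ to act with maximal rank, and they are not known even for
complete intersections.

An Artinian graded algebra $A$ has the \emph{strong Lefschetz property} if
$\ell^m\colon A_{e-m}\to A_e$ has maximal rank for all $e$ and $m$. Stanley
\cite{St}, Watanabe \cite{Wa} and Reid, Roberts and Roitman \cite{RRR} showed
that $S/(x_1^{d_1},\dots,x_n^{d_n})$ has this property. It is conjectured that
every Artinian complete intersection has it. This is known for $n\le 2$, and
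for $n=3$ when $m=1$ \cite{HMNW}; see \cite{BMMN} for recent partial results.

Given positive integers $d_1,\dots,d_n$, set
\[
s=\sum_{i=1}^n(d_i-1)\qquad\text{and}\qquad
\sum_{e\in\ZZ} h_ez^e=\prod_{i=1}^n(1+z+\dots+z^{d_i-1}).
\]
The conjecture says precisely that
\begin{equation}\label{bound}
\dim_K\big(S/(I,\ell^m)\big)_e\ \le\ \max\{h_e-h_{e-m},\,0\}
\quad\text{for all } e\ge 0 \text{ and } m\ge 1
\end{equation}
whenever $I$ contains a regular sequence of degrees $d_1,\dots,d_n$. Indeed, if
$I$ is generated by the sequence, then \eqref{bound} is the strong Lefschetz
property, and enlarging $I$ can only decrease the left hand side.

Many monomial ideals are known for which $\ell$ does not have maximal rank
\cite{BK,MMN}. Such an ideal usually contains regular sequences whose degrees
are smaller than those of the pure powers in it. These sequences do not consist
of monomials, so the theorem of Stanley does not apply to them, and a single
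monomial ideal violating \eqref{bound} would disprove the conjecture. Our main
result is that no such ideal exists.

\begin{Theorem}\label{main}
Let $I\subset S$ be a monomial ideal which contains a regular sequence of forms
of degrees $d_1,\dots,d_n$. Then \eqref{bound} holds for
$\ell=x_1+\dots+x_n$, and hence for a general linear form. In particular,
$\big(S/(I,\ell^m)\big)_e=0$ whenever $2e\ge s+m$.
\end{Theorem}

The bound is attained for every choice of degrees. It is also attained by some
algebras for which $\ell$ fails to have maximal rank (Example \ref{togliatti}).

The closest earlier results are on the Eisenbud--Green--Harris conjecture,
which compares $I$ with ideals containing $x_1^{d_1},\dots,x_n^{d_n}$. That
conjecture was proved for quadratic monomial ideals by Caviglia, Constantinescu
and Varbaro \cite{CCV}, for all monomial ideals by Abedelfatah \cite{Ab}, and
recently for all ideals in characteristic $0$ \cite{O}. Its conclusion concerns
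the Hilbert function of $S/I$ and gives no control of multiplication by $\ell$.
As in Abedelfatah's approach, we filter $S/I$ by the factors of an element of
least degree. The new point is to prove a stronger statement, about every
principal monomial ideal of $S/I$, which is preserved by this filtration.

We obtain two further cases of \eqref{bound} by similar means. The first allows
$S/I$ to have any dimension.

\begin{Theorem}\label{quadratic}
Let $I\subset S$ be a graded ideal of height $c$ which has an initial ideal
generated by quadrics. Let $y_1,\dots,y_{n-c},\ell$ be general linear forms.
Then, for all $e\ge0$ and $m\ge1$,
\[
\dim_K\big(S/(I,y_1,\dots,y_{n-c},\ell^m)\big)_e
\le\max\Big\{\binom ce-\binom c{e-m},\,0\Big\}.
\]
\end{Theorem}

The second is the conjecture itself for a class of binomial complete
intersections.

\begin{Theorem}\label{binomial}
For $1\le i\le n-1$ let $f_i=x_i^{d_i}-c_iw_i$, where $0\neq c_i\in K$ and
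$w_i$ is a monomial of degree $d_i$ in $x_{i+1},\dots,x_n$. Let $u$ be any
monomial of degree $d_n\ge1$. Then $S/(f_1,\dots,f_{n-1},u)$ is an Artinian
complete intersection with the strong Lefschetz property.
\end{Theorem}

These results fall short of the conjecture for arbitrary complete
intersections. Remark \ref{limit} shows that the statement on which our
induction rests is false for general polynomials.

The plan of the paper is the following. In \S1 we introduce an order on graded
modules over a polynomial ring in one variable. In \S2 we prove Theorem
\ref{main}. In \S3 we apply it to generic annihilator numbers and to the Betti
numbers of generic initial ideals. Theorem \ref{quadratic} is proved in \S4.
In \S5 we prove Theorem \ref{binomial} and deduce the conjecture for binomials
with general coefficients in three variables.

\section{An order on graded $K[t]$-modules}

In this section we collect the facts on nilpotent operators that will be used
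later. A \emph{module} here is a $\ZZ$-graded $K[t]$-module of finite dimension
over $K$, where $\deg t=1$. Homomorphisms have degree $0$.

For integers $a\le b$, let $[a,b]$ be the module with one basis element in each
of the degrees $a,a+1,\dots,b$, on which $t$ maps each basis element to the
next one and the last one to $0$. We set $[a,b]=0$ if $a>b$. Every module is a
direct sum of such \emph{intervals}. Note that $t^k[a,b]=[a+k,b]$, and that
$[a,b']$ is a quotient of $[a,b]$ if $b'\le b$.

We let $t$ act on $M\otimes_KN$ as $t\otimes1+1\otimes t$. Since $K$ has
characteristic $0$, the Clebsch--Gordan formula for $\mathfrak{sl}_2$ gives
\begin{equation}\label{CG}
[a,b]\otimes[p,q]\ \cong\ \bigoplus_{i=0}^{\min\{b-a,\,q-p\}}[a+p+i,\ b+q-i].
\end{equation}
For $\dd=(d_1,\dots,d_n)$ we set
\[
B(\dd)=[0,d_1-1]\otimes\dots\otimes[0,d_n-1].
\]
This is the algebra $S/(x_1^{d_1},\dots,x_n^{d_n})$ with $t$ acting as
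$x_1+\dots+x_n$. For $n=0$ it is $[0,0]$.

We say that a module is \emph{centred at $s/2$} if it is a direct sum of
intervals of the form $[p,s-p]$.

\begin{Lemma}\label{centred}
\begin{enumerate}
\item[(a)] If $M$ is centred at $s/2$, then $t^m\colon M_{e-m}\to M_e$ is
injective for $2e\le s+m$ and surjective for $2e\ge s+m$.
\item[(b)] The module $[a_1,b_1]\otimes\dots\otimes[a_n,b_n]$ is centred at
$\sum_i(a_i+b_i)/2$.
\end{enumerate}
In particular $\dim_K\big(B(\dd)/t^mB(\dd)\big)_e=\max\{h_e-h_{e-m},0\}$, and
this number is $0$ for $2e\ge s+m$.
\end{Lemma}

\begin{proof}
For (a) we may take $M=[p,s-p]$. If $2e\le s+m$ and $M_{e-m}\ne0$, then
$p\le e-m$, so $e\le s-(e-m)\le s-p$. If $2e\ge s+m$ and $M_e\neq0$, then
$e\le s-p$, so $p\le s-e\le e-m$. In both cases the map is a bijection between
one-dimensional spaces. Statement (b) follows from \eqref{CG}.
\end{proof}

For modules $M$ and $N$ we write $M\preceq N$ if
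\[
\dim_K(M/t^mM)_e\le\dim_K(N/t^mN)_e\quad\text{for all } e\in\ZZ
\text{ and } m\ge1.
\]
We do not require $M$ and $N$ to have the same dimension. The proof of the next
lemma shows that this is the Hom-order familiar from the theory of
degenerations of modules \cite{Ri}. It is transitive and compatible with direct
sums.

\begin{Lemma}\label{order}
\begin{enumerate}
\item[(a)] If $M$ is a quotient of $N$, then $M\preceq N$.
\item[(b)] If $M'\to M\to M''\to0$ is exact, then $M\preceq M'\oplus M''$.
\item[(c)] If $M\preceq N$, then $T\otimes M\preceq T\otimes N$ for every
module $T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Statements (a) and (b) hold because $M\mapsto M/t^mM$ is right exact.

A homomorphism $M\to[e-m+1,e]$ is determined by its component in degree $e$,
and this component can be any linear form on $M_e$ that vanishes on
$t^mM_{e-m}$. Thus
\[
\dim_K\Hom(M,[e-m+1,e])=\dim_K(M/t^mM)_e.
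\]
As every module is a sum of intervals, $M\preceq N$ holds if and only if
$\dim_K\Hom(M,X)\le\dim_K\Hom(N,X)$ for all modules $X$. Now (c) follows from
the adjunction
\[
\Hom(T\otimes M,X)\cong\Hom\big(M,\Hom_K(T,X)\big),
\]
where $t$ acts on $\psi\in\Hom_K(T,X)$ by $t\circ\psi-\psi\circ t$.
\end{proof}

We will also use the following standard semicontinuity; compare \cite{C,Wi}.

\begin{Lemma}\label{semi}
Let $I\subset S$ be a graded ideal, and let $J$ be either $I$ or an initial
ideal of $I$. Fix $e$, $m$ and linear forms $y_1',\dots,y_r',\ell'$. Then for
general linear forms $y_1,\dots,y_r,\ell$ one has
\[
\dim_K\big(S/(I,y_1,\dots,y_r,\ell^m)\big)_e\le
\dim_K\big(S/(J,y'_1,\dots,y'_r,\ell'^m)\big)_e.
\]
\end{Lemma}

\begin{proof}
The left hand side is the corank of a matrix that depends polynomially on the
linear forms, so it is smallest for a general choice. It therefore suffices to
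find one choice satisfying the inequality. The space $J_e$ is the limit of the
spaces $g_\tau I_e$ for a one-parameter group $g_\tau$ of diagonal matrices.
Hence the forms $g_\tau^{-1}y_i'$ and $g_\tau^{-1}\ell'$ are such a choice for
general $\tau$.
\end{proof}

\section{Monomial ideals containing a regular sequence}

In this section we prove Theorem \ref{main}. We assume that
$d_1\le\dots\le d_n$, and we regard a graded $S$-module of finite length as a
$K[t]$-module through $t=x_1+\dots+x_n$.

We say that a monomial ideal $I\subset S$ \emph{admits} $\dd=(d_1,\dots,d_n)$
if, for each $i$, every set of $n-i+1$ variables contains the support of a
monomial in $I$ of degree at most $d_i$. The case $i=n$ shows that $S/I$ is then
Artinian.

\begin{Lemma}\label{admits}
Let $I\subset S$ be a monomial ideal.
\begin{enumerate}
\item[(a)] If $I$ contains a regular sequence of degrees $d_1,\dots,d_n$, then
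$I$ admits $\dd$.
\item[(b)] If $I$ admits $\dd$ and $S'$ is the polynomial ring in all variables
but one, then $I\cap S'$ admits $(d_2,\dots,d_n)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $f_1,\dots,f_n$ be the regular sequence. All monomials occurring in
$f_1,\dots,f_i$ belong to $I$ and have degree at most $d_i$. Suppose that some
set of $n-i+1$ variables supports none of them. Then $f_1,\dots,f_i$ lie in the
ideal of the other $i-1$ variables. This is impossible, since they generate an
ideal of height $i$.

(b) In $S'$ the degree $d_i$ has position $i-1$, and the condition attached to
it concerns sets of $(n-1)-(i-1)+1=n-i+1$ variables. So it is part of the
hypothesis on $I$.
\end{proof}

The next proposition is the statement that we prove by induction. It says that
the ideal generated by a monomial of degree $b$ in $S/I$ is bounded by the image
of $t^b$ in the monomial complete intersection.

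\begin{Proposition}\label{key}
Let $I\subset S$ be a monomial ideal which admits $\dd$, and let $u$ be a
monomial of degree $b$. Then
\[
(uS+I)/I\ \preceq\ t^bB(\dd).
\]
\end{Proposition}

\begin{proof}
We use induction on $n$. If $n=0$, then $u=1$ and the left hand side is $0$ or
$[0,0]$. Let $n\ge1$, and put $B'=B(d_2,\dots,d_n)$, so that
$B(\dd)=[0,d_1-1]\otimes B'$.

\medskip
\emph{The filtration.} Choose a monomial $x^\alpha\in I$ with
$\alpha_1+\dots+\alpha_n\le d_1$, and write $u=x^\beta$. For $1\le k\le n$ set
$\gamma_k=\max\{\alpha_k-\beta_k,0\}$. For $1\le k\le n+1$ set
\[
G_k=\gamma_1+\dots+\gamma_{k-1},\qquad
u_k=u\,x_1^{\gamma_1}\cdots x_{k-1}^{\gamma_{k-1}},\qquad
M_k=(u_kS+I)/I.
\]
Since $u_{n+1}$ is divisible by $x^\alpha$, we get a filtration
\[
(uS+I)/I=M_1\supseteq M_2\supseteq\dots\supseteq M_{n+1}=0.
\]
If $\gamma_k=0$, then $M_k=M_{k+1}$.

Suppose that $\gamma_k>0$. Let $S'$ be the polynomial ring in the variables
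other than $x_k$, and let $I'=I\cap S'$. Then
\[
u_k=x_k^{\beta_k}v\qquad\text{and}\qquad u_{k+1}=x_k^{\alpha_k}v,
\]
where $v\in S'$ is a monomial of degree $b_k=b-\beta_k+G_k$. Multiplication
defines a surjection
\[
x_k^{\beta_k}K[x_k]\otimes_K vS'\longrightarrow M_k/M_{k+1}
\]
of $S$-modules. It vanishes on $x_k^{\alpha_k}K[x_k]\otimes vS'$. It also
vanishes on $x_k^{\beta_k}K[x_k]\otimes(vS'\cap I')$, because $I'\subset I$.
Hence, as a $K[t]$-module, $M_k/M_{k+1}$ is a quotient of
\[
[\beta_k,\alpha_k-1]\otimes\big((vS'+I')/I'\big),
\]
where $t$ acts on the second factor as the sum of the variables of $S'$. By
Lemma \ref{admits}(b) and the induction hypothesis,
$(vS'+I')/I'\preceq t^{b_k}B'$. Lemma \ref{order} now yields
\begin{equation}\label{pieces}
(uS+I)/I\ \preceq\ \bigoplus_{k\,:\,\gamma_k>0}
[\beta_k,\alpha_k-1]\otimes t^{b_k}B'.
\end{equation}

\medskip
\emph{The comparison.} We claim that the right hand side of \eqref{pieces} is a
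quotient of $t^b\big([0,d_1-1]\otimes B'\big)$. By Lemma \ref{order}(a) this
will finish the proof. Both modules are additive in $B'$, so we may replace
$B'$ by a nonzero interval $[p,q]$. By \eqref{CG},
\begin{equation}\label{target}
t^b\big([0,d_1-1]\otimes[p,q]\big)\cong
\bigoplus_{j=0}^{\min\{d_1-1,\,q-p\}}[\,p+b+j,\ q+d_1-1-j\,].
\end{equation}
Again by \eqref{CG}, the module $[\beta_k,\alpha_k-1]\otimes[p+b_k,q]$ is the
direct sum of the intervals
\begin{equation}\label{source}
[\,p+b+G_k+i,\ q+\alpha_k-1-i\,],\qquad
0\le i\le\min\{\gamma_k-1,\ q-p-b_k\}.
\end{equation}
To the pair $(k,i)$ we attach the integer $j=G_k+i$. Since $G_k\le j<G_{k+1}$,
different pairs give different integers. Moreover,
\[
j\le G_{n+1}-1\le d_1-1\qquad\text{and}\qquad
j\le q-p-(b-\beta_k)\le q-p.
\]
Thus $j$ is one of the indices in \eqref{target}. The $j$-th interval in
\eqref{target} starts in the same degree as the interval \eqref{source}. It
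does not end earlier, because
\[
q+\alpha_k-1-i=q+(G_k+\alpha_k)-1-j
\]
and $G_k+\alpha_k\le\alpha_1+\dots+\alpha_k\le d_1$. Therefore the intervals
\eqref{source}, for all $k$ and $i$, are quotients of distinct summands of
\eqref{target}. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{admits}(a) we can apply Proposition \ref{key} with $u=1$. It gives
$S/I\preceq B(\dd)$, which is \eqref{bound} by Lemma \ref{centred}. The
statement for general $\ell$ follows from Lemma \ref{semi}.
\end{proof}

Together with Lemma \ref{semi}, the theorem gives

\begin{Corollary}\label{initial}
Let $I\subset S$ be a graded ideal. Suppose that some initial ideal of $I$, in
some system of coordinates, contains a regular sequence of degrees
$d_1,\dots,d_n$. Then \eqref{bound} holds for $I$ and general $\ell$.
\end{Corollary}

\begin{Remark}\label{limit}
Proposition \ref{key} fails if $u$ is an arbitrary form, whichever linear form
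plays the role of $t$. Let $G$ be a standard graded Artinian Gorenstein quotient
of $S$. For large $d_i$ it is a quotient of
$A=S/(x_1^{d_1},\dots,x_n^{d_n})$, and by duality $G(-b)\cong uA$ for a form $u$
of some degree $b$. The socle degree of $G$ is $s-b$. The module $t^bB(\dd)$ is
centred at $(s+b)/2$. So $uA\preceq t^bB(\dd)$ would force $G$ to have the
strong Lefschetz property. This is false for Stanley's algebra with Hilbert
function $(1,13,12,13,1)$ \cite{St2}.
\end{Remark}

\section{Generic annihilator numbers and linear strands}

In this section we translate Theorem \ref{main} into a statement on generic
initial ideals, and we show that it is sharp.

Let $I\subset S$ be a graded ideal, $M=S/I$, and let $y_1,\dots,y_n$ be general
linear forms. The \emph{generic annihilator number} $\alpha_{p,k}$ is the
dimension of the degree $k$ part of
\[
\big((y_1,\dots,y_{p-1})M:_My_p\big)\big/(y_1,\dots,y_{p-1})M.
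\]
We recall from \cite[\S\S1--2]{MS} that for $i\ge1$
\begin{equation}\label{ms}
\beta_{i,i+k}(S/I)\ \le\ \beta_{i,i+k}\big(S/\Gin(I)\big)
=\sum_{p=1}^{n-i+1}\binom{n-p}{i-1}\alpha_{p,k}.
\end{equation}

\begin{Corollary}\label{strands}
Let $I$ be a monomial ideal containing a regular sequence of degrees
$d_1,\dots,d_n$, or more generally an ideal as in Corollary \ref{initial}. Let
$H$ be the Hilbert function of $S/I$, and suppose that $2k>s$. Then
\[
\alpha_{1,k}=H(k)-H(k+1)\qquad\text{and}\qquad\alpha_{p,k}=0
\ \text{ for all } p\ge2.
\]
Consequently, for all $i\ge1$,
\[
\beta_{i,i+k}(S/I)\ \le\ \beta_{i,i+k}\big(S/\Gin(I)\big)
=\binom{n-1}{i-1}\big(H(k)-H(k+1)\big).
\]
\end{Corollary}

\begin{proof}
By \eqref{bound} with $m=1$, the module $M/y_1M$ vanishes in all degrees
$\ge k$. So $y_1\colon M_k\to M_{k+1}$ is surjective, which gives the value of
$\alpha_{1,k}$. For $p\ge2$ the module defining $\alpha_{p,k}$ is a subquotient
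of $M/y_1M$. The last formula follows from \eqref{ms}.
\end{proof}

For $I=(x_1^{d_1},\dots,x_n^{d_n})$, equality holds in \eqref{bound} for all $e$
and $m$. The next example shows that equality can also be caused by a failure
of maximal rank.

\begin{Example}\label{togliatti}
Let $a\ge3$ and $I=(x^a,y^a,z^a,xyz)\subset S=K[x,y,z]$. This ideal contains the
regular sequence $xyz,\ x^a-y^a,\ y^a-z^a$, for which $s=2a$ and
$h_a-h_{a-1}=1$. Theorem \ref{main} says that $S/(I,\ell)$ vanishes in degrees
$e>a$ and has dimension at most $1$ in degree $a$. The pure powers alone give
vanishing only for $2e\ge3a-2$.

Let $a$ be odd. After scaling the variables we may take $\ell=x+y+z$. Then
$\big(S/(xyz,\ell)\big)_a$ is the space of functions on the three points
$(1,-1,0)$, $(0,1,-1)$ and $(-1,0,1)$. The values of $x^a,y^a,z^a$ at these
points form a matrix of rank $2$. Hence $\big(S/(I,\ell)\big)_a$ has dimension
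$1$, and the bound is attained. On the other hand $H(a-1)=H(a)=3a-3$, so
$\ell$ does not have maximal rank. For $a=3$ this is the example of Brenner and
Kaid \cite{BK}.
\end{Example}

\section{General linear sections of quadratic ideals}

In this section we prove Theorem \ref{quadratic}. Set
$B_c=[0,1]^{\otimes c}$. Its Hilbert function is $e\mapsto\binom ce$, and
$B_{c'}$ is a quotient of $B_c$ if $c'\le c$. By Lemmas \ref{centred} and
\ref{semi}, the theorem follows from the next proposition, applied to the
initial ideal.

\begin{Proposition}\label{edge}
Let $I\subset S$ be generated by monomials of degree $2$, and let
$0\le c\le\height I$. Let $y_1,\dots,y_{n-c},\ell$ be general linear forms, and
let $t$ act as $\ell$. Then
\[
S/(I,y_1,\dots,y_{n-c})\ \preceq\ B_c.
\]
\end{Proposition}

\begin{proof}
We use induction on $n$. If $c=0$, the left hand side is $[0,0]$. If $c=1$, it
is $[0,1]$, because $I$ contains a nonzero quadric. So let $c\ge2$. For a
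variable $x$, let $N(x)$ be the set of variables $x'$ with $xx'\in I$; we allow
$x'=x$.

Suppose first that $|N(x)|\le1$ for all $x$. Then the generators of $I$ have
pairwise disjoint supports, and there are at least $c$ of them. Choose $c$
generators, identify the variables occurring in each of them, and set all other
variables equal to $0$. This is a quotient by $n-c$ linear forms, and it turns
$S/I$ into $K[z_1,\dots,z_c]/(z_1^2,\dots,z_c^2)$. The assertion follows from
Lemma \ref{semi}.

Now suppose that $\delta=|N(x)|\ge2$ for some $x$. Write $(y)$ for the ideal
$(y_1,\dots,y_{n-c})$. We have an exact sequence
\[
\big(S/((I:x)+(y))\big)(-1)\longrightarrow S/(I+(y))\longrightarrow
S/(I+(x)+(y))\longrightarrow0.
\]
The rings $S/(I+(x))$ and $S/(I:x)=S/(I+(N(x)))$ are defined by quadratic
monomials in $n-1$ and $n-\delta$ variables respectively. Both have dimension
at most $n-c$, and the forms $y_i,\ell$ restrict to general linear forms on
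them. By induction, the right hand term is $\preceq B_{c-1}$. Likewise
$S/((I:x)+(y))\preceq B_{c-\delta}$ if $\delta\le c$, while this ring is $K$ if
$\delta>c$. In either case it is $\preceq B_{c-2}$. Lemma \ref{order} gives
\[
S/(I+(y))\ \preceq\ B_{c-1}\oplus\big([1,1]\otimes B_{c-2}\big)
=\big([0,1]\oplus[1,1]\big)\otimes B_{c-2}.
\]
By \eqref{CG}, $B_2=[0,2]\oplus[1,1]$, which maps onto $[0,1]\oplus[1,1]$. Hence
the last module is a quotient of $B_2\otimes B_{c-2}=B_c$.
\end{proof}

\section{Binomial complete intersections}

In this section we prove Theorem \ref{binomial}. The degrees $d_i$ are no longer
assumed to be ordered. We cut the standard monomials of an initial ideal into
boxes, all of which are centred at $s/2$. The idea of testing the Lefschetz
property on the factors of a filtration goes back to the central simple modules
of Harima and Watanabe \cite{HW}.

\begin{proof}[Proof of Theorem \ref{binomial}]
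We may assume that $K$ is algebraically closed. After scaling
$x_{n-1},\dots,x_1$ in turn, we may also assume that all $c_i$ are $1$. Set
\[
R=S/(f_1,\dots,f_{n-1}),\qquad I=(f_1,\dots,f_{n-1},u),\qquad A=S/I.
\]
We use the lexicographic order with $x_1>\dots>x_n$.

\medskip
\emph{The standard monomials.} The initial terms $x_i^{d_i}$ of the $f_i$ are
pairwise coprime, so the $f_i$ form a regular sequence and a Gr\"obner basis.
Call a Laurent monomial $x^a$ \emph{normal} if $0\le a_i<d_i$ for all $i<n$. The
normal monomials with $a_n\ge0$ form a basis of $R$. Hence
$R\subset R[x_n^{-1}]$, and all normal Laurent monomials together form a basis
of $R[x_n^{-1}]$.

By descending induction on $i$, every $x_i$ is a unit in $R[x_n^{-1}]$. Thus $u$
is a nonzerodivisor on $R$, and $A$ is an Artinian complete intersection of
socle degree $s$. In $R[x_n^{-1}]$ every Laurent monomial equals a unique normal
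one, its \emph{normal form}. It is found by applying the rule
$x_i^{qd_i+r}=x_i^rw_i^q$ for $i=1,\dots,n-1$ in this order.

Let $\Sigma$ be the set of normal monomials $x^a$ with $a_n\ge0$ such that the
normal form of $x^a/u$ has a negative exponent of $x_n$. The other normal
monomials with $a_n\ge0$ form a basis of $uR$, so $\Sigma$ is a basis of $A$.
Every monomial of $S$ outside $\Sigma$ is divisible by some $x_i^{d_i}$ with
$i<n$ or lies in $I$. Hence it lies in $\ini(I)$. Comparing dimensions, we see
that $\Sigma$ is the set of monomials not in $\ini(I)$.

\medskip
\emph{The boxes.} We sort the normal monomials according to the steps in the
computation of the normal form of $x^a/u$. Let $1\le i\le n-1$. Suppose that
ranges of consecutive integers $T_1,\dots,T_{i-1}$ have been chosen such that,
whenever $a_j\in T_j$ for all $j<i$, the first $i-1$ steps give
\[
x^a/u=x_1^{a_1+e_1}\cdots x_{i-1}^{a_{i-1}+e_{i-1}}\,
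x_i^{a_i-v_i}\cdots x_n^{a_n-v_n},
\]
with integers $e_j$ and $v_j$ that depend only on the chosen ranges. For $i=1$
this holds with $u=x^v$.

Let $r\in\{0,\dots,d_i-1\}$ be the residue of $v_i$ modulo $d_i$. We split
$\{0,\dots,d_i-1\}$ into the \emph{lower} range $\{0,\dots,r-1\}$, which is
discarded if it is empty, and the \emph{upper} range $\{r,\dots,d_i-1\}$. Let
$T_i$ be one of them. For $a_i\in T_i$ the residue of $a_i-v_i$ is $a_i+e_i$,
where $e_i=d_i-r$ on the lower range and $e_i=-r$ on the upper range. The
$i$-th step introduces the factor $w_i^{-(v_i+e_i)/d_i}$, which does not depend
on $a_i\in T_i$. So the construction can be continued. For both ranges we have
\begin{equation}\label{ends}
\min T_i+\max T_i=d_i-1-e_i.
\end{equation}

After $n-1$ steps, the normal form of $x^a/u$ has the exponent vector
\[
(a_1+e_1,\dots,a_{n-1}+e_{n-1},\,a_n-N),
\]
and a comparison of degrees gives $N=d_n+e_1+\dots+e_{n-1}$. Such a monomial
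$x^a$ belongs to $\Sigma$ exactly when $a_n\in T_n=\{0,\dots,N-1\}$. Thus
$\Sigma$ is the disjoint union of boxes $T_1\times\dots\times T_n$, indexed by
words of length $n-1$ in the two letters ``lower'' and ``upper''. By
\eqref{ends}, every nonempty box satisfies
\begin{equation}\label{centre}
\sum_{i=1}^n(\min T_i+\max T_i)=\sum_{i=1}^{n-1}(d_i-1-e_i)+N-1=s.
\end{equation}

\medskip
\emph{The filtration.} Order the words lexicographically, with ``lower''
preceding ``upper''. Suppose that $x^a$ and $x_ix^a$ both lie in $\Sigma$. Then
either they lie in the same box, or $i<n$ and the exponent of $x_i$ passes from
the lower to the upper range. In the second case the first $i-1$ letters of the
word are unchanged, so the word increases.

It follows that $S/\ini(I)$ has a filtration by $S$-submodules whose factors
are spanned by the boxes. With $t=x_1+\dots+x_n$, the factor belonging to a box
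is $\bigotimes_i[\min T_i,\max T_i]$. By \eqref{centre} and Lemma
\ref{centred}(b), it is centred at $s/2$. Lemmas \ref{centred}(a),
\ref{order}(b) and \ref{semi} now give $(A/\ell^mA)_e=0$ for general $\ell$
whenever $2e\ge s+m$. Since $A$ is Gorenstein of socle degree $s$, duality shows
that $\ell^m\colon A_{e-m}\to A_e$ is injective whenever $2e\le s+m$. Hence $A$
has the strong Lefschetz property.
\end{proof}

In three variables this covers all systems of binomials with general
coefficients.

\begin{Corollary}
For $i=1,2,3$ let $u_i,u_i'\in K[x,y,z]$ be monomials of the same positive
degree, and put $f_i=c_iu_i+c_i'u_i'$. Suppose that $f_1,f_2,f_3$ is a regular
sequence for some choice of the coefficients. Then $K[x,y,z]/(f_1,f_2,f_3)$ has
the strong Lefschetz property for a general choice of the coefficients.
\end{Corollary}

\begin{proof}
It is an open condition on the coefficients that the $f_i$ form a regular
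sequence whose quotient has the strong Lefschetz property. So it suffices to
find one such choice.

Each variable has a pure power among the six monomials. If no $f_i$ involves
pure powers of two different variables, the coefficients can be chosen to give a
monomial complete intersection. Otherwise we may take $f_1=x^a-y^a$, and we may
assume that $u_2=z^b$.

If $z$ does not divide $u_2'$, then Theorem \ref{binomial} applies to
$(z^b-u_2',\,x^a-y^a,\,u_3)$, with the variables in the order $z,x,y$. If $z$
divides $u_2'$, then one of $u_3,u_3'$, say $u_3$, lies in $K[x,y]$, since
otherwise $f_2$ and $f_3$ would always be multiples of $z$. In this case we take
the ideal $(x^a-y^a,\,z^b,\,u_3)$. Its quotient is the tensor product of
$K[z]/(z^b)$ and $K[x,y]/(x^a-y^a,u_3)$. The second factor has the strong
Lefschetz property by Theorem \ref{binomial} and has a symmetric Hilbert
function, so it is a centred module for a general linear form. By \eqref{CG},
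the tensor product is centred as well, and Lemma \ref{centred}(a) applies.
\end{proof}

\end{document}
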